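\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and density of nonlinear eigenvalues\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quadratic family $L(\lambda)=-\triangle+(P(x)-\lambda)^2$ in $L^2(\R^d)$, where $P$ is a positive-elliptic polynomial of degree $m\geq2$. Eigenvalues were known to exist for even $d$, for $d=1,3$, and for certain polynomials when $d=5,7$. We give one short proof for all $d$ and all $P$, and we show that the number of eigenvalues of modulus at most $R$ has the exact order $R^{d(m+1)/m}$. The proof uses only the leading term of the Weyl law for the self-adjoint operators $L(t)$, $t\in\R$. It simplifies and extends the existence theorem of Aboud and Robert, and proves the conjecture of Helffer, Robert and Wang.
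\end{abstract}

\section{Introduction}

Let $P$ be a real polynomial on $\R^d$, of degree $m\geq 2$, which is \emph{positive-elliptic}: its homogeneous part $P_m$ of degree $m$ is positive on $\R^d\setminus\{0\}$. We consider the operators
\begin{equation}
L(\lambda)=-\triangle+(P(x)-\lambda)^2,\qquad \lambda\in\C .
\end{equation}
A number $\lambda$ is an \emph{eigenvalue} if $L(\lambda)u=0$ has a solution $u\neq0$ in the Schwartz space ${\cal S}(\R^d)$. Such solutions are used to construct sums of squares of vector fields which are not analytic hypoelliptic \cite{CHL,HRW}. The problem is to know whether there are any.

For $P=x^m$ on the line, the answer was given by Pham The Lai and Robert \cite{PR} and by Christ \cite{Ch}. Chanillo, Helffer and Laptev \cite{CHL} introduced a criterion based on Lidskii's theorem, and reached $d\leq3$ for homogeneous $P$ of large enough degree. Helffer, Robert and Wang \cite{HRW} made this criterion semiclassical. They obtained all even $d$ and conjectured the same result for odd $d$, where the leading term of their trace expansion vanishes.

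Aboud and Robert \cite{AR} pushed the expansion further. Their main result is the existence of infinitely many eigenvalues for every $P$ if $d=3$, and for several classes of $P$ if $d=5,7$ (sums of pure powers, quadratic forms, and convex polynomials, with extra conditions when $d=5$). Their proof computes the terms of order $\hbar^2$ and $\hbar^4$ of a parametrix, and the order needed increases with $d$. We know of no later progress on existence; see \cite{AJR} for recent numerical work.

Let $N(R)$ be the number of eigenvalues with $|\lambda|\leq R$, counted with algebraic multiplicity, and put
$$\rho=\frac{d(m+1)}{m}.$$

\begin{theorem}\label{main}
For every $d\geq1$ and every positive-elliptic polynomial $P$ of degree $m\geq2$, the family $L(\lambda)$ has infinitely many eigenvalues. Moreover there is $C>0$ such that, for all large $R$,
\begin{equation}\label{count}
C^{-1}R^{\rho}\leq N(R)\leq CR^{\rho}.
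\end{equation}
\end{theorem}

This contains all the existence results of \cite{AR}. It also improves the lower bounds obtained there, whose exponent is $\delta(m+1)/m-\varepsilon$ with $\delta=1,1,3$ for $d=3,5,7$. For even $d$, (\ref{count}) is in \cite{Ro}. The higher coefficients of the trace expansion, which are the tool of \cite{AR}, are neither used nor recomputed here.

The idea is the following. The symbol of $L(\lambda)$ vanishes at $\lambda=P(x)\pm i|\xi|$. In odd dimension the contributions of these two roots to the leading term of the trace cancel each other. We therefore sum over the eigenvalues of the \emph{upper half-plane only}, so that a single root contributes. This half sum can be read off from a regularized determinant on the real axis. There $L(\lambda)$ is self-adjoint, and the ordinary Weyl law applies. No parametrix is constructed, and the parity of $d$ plays no role.

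Several ingredients come from earlier work. Detecting eigenvalues by a non-zero sum of their negative powers is the method of \cite{CHL}. The scaling is that of \cite{HRW}. The analytic dilation at the end of Section 4 is taken from \cite{Ro,AR}, and the passage from a trace formula to a lower bound on $N(R)$ from \cite{Ro}. For $d=1$, Christ \cite{Ch} finds the eigenvalues as the zeros of an entire function, a Wronskian, and our determinant plays the same part. The counting argument in Proposition \ref{real} is the Birman--Schwinger principle, and (\ref{half}) is a formula of Carleman type for the zeros in a half-plane \cite{Le}.

\section{Nonlinear eigenvalue problems}

This section fixes the notation and states the classical results that we use.

Let $\V=\{u\in H^1(\R^d):Pu\in L^2(\R^d)\}$. Each $L(\lambda)$ is bounded from $\V$ to its dual $\V^*$. We write $\Sp[L]$ for the set of $\lambda$ such that $L(\lambda)$ is not injective on $\V$. The kernel of $L(\lambda)$ always lies in ${\cal S}(\R^d)$ (see the Appendix), so $\Sp[L]$ is the set of eigenvalues. The algebraic multiplicity of $\lambda\in\Sp[L]$ is given by the usual formula \cite{GS}
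\begin{equation}\label{mult}
m_\lambda=\Tr\frac1{2i\pi}\oint L(\mu)^{-1}L'(\mu)\,d\mu ,
\end{equation}
where the integral is over a small circle around $\lambda$.

For real $t$, the form of $L(t)$ is closed on $\V$ and defines a self-adjoint operator with compact resolvent. This operator is strictly positive, because $\langle L(t)u,u\rangle=0$ forces $\nabla u=0$. In particular no eigenvalue is real.

We denote by $G_p(w)=(1-w)\exp(w+w^2/2+\dots+w^p/p)$ the Weierstrass factor. It satisfies $\log|G_p(w)|\leq C_p|w|^{p+1}$ on $\C$.

\medskip\noindent
{\bf (A) Golden--Thompson inequality} \cite[\S9]{Si1}. If $V\geq0$ is continuous and $s,\hbar>0$, then
$$\Tr e^{-s(-\hbar^2\triangle+V)}\leq(4\pi s\hbar^2)^{-d/2}\int_{\R^d}e^{-sV(x)}dx .$$

\noindent
{\bf (B) Weyl law} \cite[Theorem 6.8]{Zw}. If $V$ is a positive-elliptic polynomial and $E\in\R$, the number of eigenvalues of $-\hbar^2\triangle+V$ below $E$ is
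$$(2\pi\hbar)^{-d}\bigl(\vol\{(x,\xi):|\xi|^2+V(x)<E\}+o(1)\bigr),\qquad\hbar\searrow0 .$$

\noindent
{\bf (C) Regularized determinants} \cite[Ch.~9]{Si2}, \cite[\S1.7]{Ya}. For $K$ in the Schatten class ${\cal C}^k$, with eigenvalues $\kappa_j$, put $\det_k(1+K)=\prod_jG_{k-1}(-\kappa_j)$. This number vanishes exactly when $1+K$ is not injective, and its modulus is at most $\exp(C_k\|K\|_k^k)$. If $K(z)$ is entire with values in ${\cal C}^k$, then $D(z)=\det_k(1+K(z))$ is entire and, outside its zeros,
\begin{equation}\label{logder}
D'/D=\Tr\bigl[(-K)^{k-1}(1+K)^{-1}K'\bigr].
\end{equation}

\noindent
{\bf (D) Hadamard factorization} \cite[Ch.~I]{Le}. Let $D$ be entire, with $D(0)\neq0$ and $\log|D(z)|\leq C(1+|z|)^p$ for an integer $p$. Then its zeros satisfy $\sum|z_j|^{-p-1}<\infty$, and $D(z)=e^{g(z)}\prod_jG_p(z/z_j)$ for a polynomial $g$ of degree at most $p$.

\medskip
From now on we fix an \emph{even} integer $k>\rho$ and an integer $n>3k$. The parameter $R$ is at least $1$, constants $c,C>0$ depend only on $P,k,n$, and $\langle t\rangle=(1+t^2)^{1/2}$.

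\section{Semiclassical determinant}

We begin with the self-adjoint counting functions. For $a,E\in\R$, let
\begin{align*}
\nu_R(a,E)&=R^{-\rho}\,\#\{\text{eigenvalues of the operator $L(Ra)$ below $R^2E$}\},\\
\nu(a,E)&=(2\pi)^{-d}\vol\{(x,\xi):|\xi|^2+(P_m(x)-a)^2<E\}.
\end{align*}
Both vanish for $E\leq0$.

\begin{lemma}\label{weyl}
For $a\in\R$ and $E>0$ we have $\lim_{R\to\infty}\nu_R(a,E)=\nu(a,E)$, and
\begin{equation}\label{gt}
\nu_R(a,E)\leq CE^{d/2}\bigl(1+|a|+\sqrt E\,\bigr)^{d/m}.
\end{equation}
\end{lemma}

\begin{proof}
The dilation $x=R^{1/m}y$ transforms $R^{-2}L(Ra)$ into $-\hbar^2\triangle+(P_R-a)^2$, where $\hbar^{-d}=R^\rho$ and $P_R(y)=R^{-1}P(R^{1/m}y)$. By (A) with $s=1/E$,
$$\nu_R(a,E)\leq e\,(E/4\pi)^{d/2}\int_{\R^d}e^{-(P_R(y)-a)^2/E}dy .$$
We have $P_R(y)\geq c|y|^m-C$, uniformly in $R$. Hence $P_R(y)-a\geq c|y|^m/2$ outside a ball of volume $O((1+|a|)^{d/m})$, and the exterior of this ball contributes $O(E^{d/(2m)})$ to the integral. This gives (\ref{gt}).

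Let $V=(P_m-a)^2$ and $0<\varepsilon<1$. The coefficients of $P_R$ tend to those of $P_m$, so for large $R$ the potential $(P_R-a)^2$ lies between the two polynomials $V\pm\varepsilon(1+V)$. The limit follows from the min-max principle and (B), on letting $\varepsilon\to0$, since the set $\{|\xi|^2+V=E\}$ has measure zero.
\end{proof}

Put $A=L(0)+R^2$. The operator $A^{-1/2}$ is an isomorphism from $L^2$ to $\V$ and from $\V^*$ to $L^2$. We define $K_R$ and $D_R$ by
\begin{equation}\label{defK}
1+K_R(z)=A^{-1/2}L(Rz)A^{-1/2},\qquad D_R(z)={\det}_k\bigl(1+K_R(z)\bigr).
\end{equation}

\begin{lemma}\label{entire}
The function $D_R$ is entire and satisfies
\begin{equation}\label{growth}
\log|D_R(z)|\leq CR^\rho(1+|z|)^{2k}.
\end{equation}
Its zeros are the points $\lambda/R$, $\lambda\in\Sp[L]$, with orders $m_\lambda$.
\end{lemma}

\begin{proof}
With $B=RA^{-1/2}$ we have $K_R(z)=(z^2-1)B^2-2zB(PA^{-1/2})$. Since $A\geq R^2+P^2$, the operators $B$ and $PA^{-1/2}$ have norm at most $1$. Thus $\|K_R(z)\|_k\leq(1+|z|)^2\|B\|_k$. By (\ref{gt}) we have $\nu_R(0,E)\leq C(1+E)^{\rho/2}$, so
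$$\|B\|_k^k=\frac k2\,R^\rho\int_0^\infty\nu_R(0,E)(1+E)^{-k/2-1}dE\leq CR^\rho .$$
Now (C) gives (\ref{growth}) and the position of the zeros. They are isolated because none is real. Finally, the bracket in (\ref{logder}) differs by a polynomial in $z$ from
$$(1+K_R)^{-1}K_R'=R\,A^{1/2}L(Rz)^{-1}L'(Rz)A^{-1/2}.$$
Integrating around $\lambda/R$ shows that the order of this zero is (\ref{mult}).
\end{proof}

The main step is to compute $D_R$ on the real axis. For $\kappa>-1$ let
$$F(\kappa)=\log G_{k-1}(-\kappa)=\log(1+\kappa)+\sum_{l=1}^{k-1}\frac{(-\kappa)^l}{l},$$
and define the classical counterpart $\kappa(t,x,\xi)$ of $K_R(t)$ by
\begin{equation}\label{kappa}
1+\kappa(t,x,\xi)=\frac{|\xi|^2+(P_m(x)-t)^2}{|\xi|^2+P_m(x)^2+1}.
\end{equation}

\begin{proposition}\label{real}
We have $F\leq0$. For real $t$ we have $D_R(t)>0$,
\begin{equation}\label{dom}
|\log D_R(t)|\leq CR^\rho\langle t\rangle^{3k},
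\end{equation}
and
\begin{equation}\label{lim}
\lim_{R\to\infty}R^{-\rho}\log D_R(t)=U(t):=(2\pi)^{-d}\iint_{\R^{2d}}F(\kappa(t,x,\xi))\,dx\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
Since $k$ is even, $F(\kappa)=-\int_0^\kappa\sigma^{k-1}(1+\sigma)^{-1}d\sigma$. The substitution $\sigma=-1/\tau$ gives, for either sign of $\kappa$,
\begin{equation}\label{layer}
F(\kappa)=-\int_I{\bf 1}_{\{1+\tau\kappa<0\}}\,\frac{d\tau}{\tau^k|\tau-1|}\leq0,\qquad I=\R\setminus[0,1].
\end{equation}
The operator $K_R(t)$ is self-adjoint, and its eigenvalues $\kappa_j$ exceed $-1$ because $L(t)>0$. So $D_R(t)>0$ and $\log D_R(t)=\sum_jF(\kappa_j)$.

By (\ref{defK}) and the min-max principle, the number of $j$ with $1+\tau\kappa_j<0$ equals the number of negative eigenvalues of $(1-\tau)A+\tau L(Rt)$. Completing the square, we find that this operator belongs to the same family:
\begin{equation}\label{square}
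(1-\tau)A+\tau L(Rt)=L(R\tau t)-R^2E,\qquad E=(\tau-1)(1+\tau t^2).
\end{equation}
Summing (\ref{layer}) over $j$ therefore gives the exact formula
\begin{equation}\label{exact}
R^{-\rho}\log D_R(t)=-\int_I\nu_R(\tau t,E)\,\frac{d\tau}{\tau^k|\tau-1|}.
\end{equation}
The same algebra shows that $1+\tau\kappa(t,x,\xi)<0$ if and only if $|\xi|^2+(P_m(x)-\tau t)^2<E$. Integrating (\ref{layer}) over $(x,\xi)$, we see that $U(t)$ is the right-hand side of (\ref{exact}) with $\nu$ in place of $\nu_R$.

It remains to dominate the integrand in (\ref{exact}). It vanishes for $-\langle t\rangle^{-2}\leq\tau<0$, since $E\leq0$ there. Elsewhere we use $E\leq|\tau-1|(1+|\tau|)\langle t\rangle^2$ and (\ref{gt}), and bound it by
$$C\langle t\rangle^\rho\,\tau^{-k}\,|\tau-1|^{d/2-1}(1+|\tau|)^{\rho-d/2}.$$
This is integrable at $\tau=1$ because $d>0$, and at infinity because $k>\rho$. Its integral over $\{\tau<-\langle t\rangle^{-2}\}\cup\{\tau>1\}$ is $O(\langle t\rangle^{\rho+2k-2})$, which proves (\ref{dom}). Lemma \ref{weyl} and dominated convergence prove (\ref{lim}).
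\end{proof}

\section{A trace formula}

\begin{theorem}\label{trace}
We have
\begin{equation}\label{tr}
\lim_{R\to\infty}R^{-\rho}\sum_{\lambda\in\Sp[L],\ \Im\lambda>0}m_\lambda\Bigl(1-\frac{i\lambda}R\Bigr)^{-n}=e^{i\pi d/(2m)}\,\gamma ,
\end{equation}
where
$$\gamma=(2\pi)^{-d}\iint_{\R^{2d}}\bigl(1+|\xi|+P_m(x)\bigr)^{-n}dx\,d\xi>0 .$$
\end{theorem}

\begin{proof}
Consider the linear form
$$T(f)=-\frac n{2\pi}\int_\R f(t)(1-it)^{-n-1}dt ,$$
which is defined in particular when $f=O(\langle t\rangle^{3k})$. It annihilates polynomials of degree less than $n$, as one sees by closing the contour in the upper half-plane. For $\Im w>0$, an integration by parts and the residue theorem give
\begin{equation}\label{res}
T\bigl(\log|t-w|^2\bigr)=\frac1{2i\pi}\int_\R\Bigl(\frac1{t-w}+\frac1{t-\bar w}\Bigr)\frac{dt}{(1-it)^n}=(1-iw)^{-n}.
\end{equation}
We apply $T$ to both sides of (\ref{lim}).

\smallskip
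\emph{The left-hand side.} Since $D_R$ is positive on $\R$, its zeros come in non-real conjugate pairs. Let $z_j$ be those in the upper half-plane, repeated according to their orders. By (\ref{growth}) and (D), for real $t$,
$$\log D_R(t)=\Re g(t)+\sum_j\log|G_{2k}(t/z_j)|^2,\qquad\deg g\leq2k .$$
The $j$-th term is $\log|t-z_j|^2$ plus a polynomial of degree at most $2k$. It is bounded above by $C|t/z_j|^{2k+1}$, and these bounds are summable. For fixed $R$, the sum of the positive parts of the terms is thus $O(\langle t\rangle^{3k})$. By (\ref{dom}), so is the sum of their negative parts. We may then apply $T$ term by term, and (\ref{res}) with Lemma \ref{entire} gives the absolutely convergent sum
\begin{equation}\label{half}
T(\log D_R)=\sum_j(1-iz_j)^{-n}=\sum_{\Im\lambda>0}m_\lambda(1-i\lambda/R)^{-n}.
\end{equation}
By Proposition \ref{real} and dominated convergence, the limit in (\ref{tr}) exists and equals $T(U)$.

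\smallskip
\emph{The right-hand side.} Fix $x$ and $\xi\neq0$, and put $w=P_m(x)+i|\xi|$. By (\ref{kappa}), $F(\kappa(t,x,\xi))$ is $\log|t-w|^2$ plus a polynomial in $t$ of degree at most $2k-2$. Fubini's theorem applies because $F\leq0$ and $U=O(\langle t\rangle^{3k})$. So (\ref{res}) gives $T(U)=J(-i)$, where
$$J(b)=(2\pi)^{-d}\iint_{\R^{2d}}\bigl(1+|\xi|+bP_m(x)\bigr)^{-n}dx\,d\xi .$$
For $b\in\C\setminus(-\infty,0]$, the modulus of $1+|\xi|+bP_m$ is comparable to $1+|\xi|+P_m$, locally uniformly in $b$. As $n>\rho$, the integral converges and is holomorphic there. For $b>0$, a dilation in $x$ gives $J(b)=b^{-d/m}\gamma$. By analytic continuation, $J(-i)=e^{i\pi d/(2m)}\gamma$.
\end{proof}

\section{Existence and density of eigenvalues}

We now prove Theorem \ref{main}. For $\Im\lambda>0$ we have
\begin{equation}\label{mod}
|1-i\lambda/R|\geq\max(1,|\lambda|/R).
\end{equation}
If $\Sp[L]$ were finite or empty, the sum in (\ref{tr}) would be bounded in $R$, and the limit would be $0$. Since $\gamma>0$, \emph{there are infinitely many eigenvalues}.

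For the upper bound in (\ref{count}), Jensen's formula, (\ref{growth}) and (\ref{dom}) give
$$N(R)\log2\leq\max_{|z|=2}\log|D_R(z)|-\log D_R(0)\leq CR^\rho .$$
For the lower bound, let $M\geq1$ and split the sum in (\ref{tr}) at the radii $2^lMR$, $l\geq0$. By (\ref{mod}) and the upper bound, for large $R$,
$$\frac\gamma2R^\rho\leq N(MR)+\sum_{l\geq0}(2^lM)^{-n}N(2^{l+1}MR)\leq N(MR)+CM^{\rho-n}R^\rho .$$
Fix $M$ so that $CM^{\rho-n}\leq\gamma/4$. Then $N(MR)\geq\gamma R^\rho/4$ for all large $R$, and the proof is complete. \hfill$\square$

\begin{remark}
{\rm If $P$ is homogeneous, the eigenvalues of the semiclassical family $-\hbar^2\triangle+(P-z)^2$ are the numbers $z=\hbar^{m/(m+1)}\lambda$, $\lambda\in\Sp[L]$. By (\ref{count}), their number in any fixed disc $|z|\leq r$ has the exact order $\hbar^{-d}$ as $\hbar\searrow0$. In \cite[\S5]{AR} this is obtained for even $d$ only.}
\end{remark}

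\begin{remark}
{\rm The principal symbol alone does not decide existence. For even $m$, the family $-d^2/dx^2+(x^m-\lambda)^2+mx^{m-1}$ has the same principal symbol as ours but no eigenvalue \cite[\S2]{AR}. Our proof uses the exact form of the operator in (\ref{gt}). The factor $E^{d/2}$ there comes from the non-negativity of the potential, and it makes (\ref{exact}) uniformly integrable at $\tau=1$.}
\end{remark}

\section{Appendix}

For completeness we recall the standard argument, due to Agmon, showing that a solution $u\in\V$ of $L(\lambda)u=0$ belongs to ${\cal S}(\R^d)$. Let $\varphi(x)=\min(|x|,M)$. Testing the equation against $e^{2\varphi}u$ and taking the real part, we get
$$\|\nabla(e^\varphi u)\|^2+\int_{\R^d}\Bigl(\Re\bigl[(P-\lambda)^2\bigr]-|\nabla\varphi|^2\Bigr)e^{2\varphi}|u|^2dx=0 .$$
The bracket is at least $1$ outside a ball independent of $M$. So $\|e^\varphi u\|$ is bounded independently of $M$, and $e^{|x|}u\in L^2$. The equation $\triangle u=(P-\lambda)^2u$ has polynomial coefficients. Iterating the interior estimates for $\triangle$ therefore gives, for every integer $s$, constants $C_s,N_s$ such that
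$$\|u\|_{H^s(B(x,1))}\leq C_s(1+|x|)^{N_s}\|u\|_{L^2(B(x,2))},\qquad x\in\R^d .$$
By Sobolev's embedding, all derivatives of $u$ decay exponentially.

\end{document}
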